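\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\def\RR{\mathbf R}
\def\NN{\mathbf N}
\def\gp{\mathrm{gp}}
\def\tor{\mathrm{tor}}
\def\cX{\mathcal X}
\def\cS{\mathcal S}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\begin{document}
\title{Universal Semistable Reduction via Fiber Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molcho proved that a proper, surjective, log smooth morphism $X \to S$ of toroidal embeddings has a universal weakly semistable model over a tame stack. We give a short proof. Instead of building the stack from a subdivision of the cone complex of $S$, we find an atlas for it inside the fiber powers of $X$ over $S$.
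\end{abstract}

\maketitle

\section{Introduction}

In characteristic $0$, a degeneration over a curve becomes semistable after a base change and a modification \cite{KKMS}. For a base of any dimension, Abramovich and Karu \cite{AK} obtained a weakly semistable model, that is, a toroidal one which is flat with reduced fibers, and Adiprasito, Liu and Temkin \cite{ALT} obtained a semistable one. These constructions involve choices. Molcho \cite{Mo} discovered that, once the morphism is toroidal, weak semistable reduction has a universal solution in stacks. The purpose of this paper is to give a simpler proof of his theorem.

We write $X_T$ for the normalization of the main component of $X \times_S T$. The other conventions are recalled in Section \ref{sec:local}.

\begin{theorem}[Universal Weak Semistable Reduction, \cite{Mo}]\label{thm:main}
Every proper, surjective, log smooth morphism $X \to S$ of toroidal embeddings fits into a commutative square
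\[
\xymatrix{\cX \ar[r] \ar[d] & X \ar[d] \\ \cS \ar[r] & S}
\]
in which $\cX \to \cS$ is a representable, weakly semistable morphism of tame toroidal algebraic stacks with the following property. Let $T \to S$ be a toroidal alteration, or any morphism of toroidal embeddings, and let $Y$ be a modification of $X_T$ which is weakly semistable over $T$. Then the map from $Y \to T$ to $X \to S$ factors uniquely through $\cX \to \cS$. Moreover, $\cX \times_{\cS} T$ is equal to $X_T$ and is weakly semistable over $T$.
\end{theorem}

The proof in \cite{Mo} builds on the Chow quotients of \cite{KSZ} and \cite{AM}. The points of the cone complex $C(S)$ are sorted according to the cones of $C(X)$ above them, and the main difficulty is to show that the resulting pieces are convex. This is done first for toric varieties, and then in general by lifting families of real-valued arcs. The pieces are then given lattices and realized as root stacks.

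Our starting point is that an atlas of $\cS$ can be written down directly. Mark smooth points on the components of a fiber of a weakly semistable model. Their images in $X$ form a point of a fiber power of $X$ over $S$, and we show that \emph{the pullback of $X$ to this fiber power is already weakly semistable near that point} (Proposition \ref{prop:key}). The proof consists of minimizing a linear function on a polyhedron and applying Stein factorization. We obtain a scheme $V$, a disjoint union of open subsets of fiber powers, and $\cS$ is its quotient by the groupoid $V_V \rightrightarrows V$. There is no convexity to prove, no lattices to match along faces, and no separate toric case. Representability and uniqueness are formal. Subdivisions appear only at the end, in \ref{subsec:stacks}, where we check that $\cS$ and $\cX$ have the form described in \cite{Mo}.

We use no result of \cite{Mo}, but we borrow two ideas from it. One is the role of the cones of $X$ which map injectively to $C(S)$, which goes back to \cite{KSZ}. The other is to prove integrality using a section on which a given function is minimal. Marking points on the components of the fibers is a device familiar from \cite{dJ}, and presenting a stack by a normalized self-product is classical; see \cite{Vi}. A stacky semistable reduction over a one-dimensional base is due to Olsson \cite{Ol}. For general log schemes, local reductions without a universal property follow from \cite{FK} and \cite{Ts}.

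\section{The Local Case}\label{sec:local}

\subsection{Cones and Fiber Products}

Schemes are of finite type over an algebraically closed field $k$ of any characteristic. As in \cite{Mo}, toroidal embeddings have no self-intersection. They are thus the fine saturated (f.s.) log schemes which are log smooth over $k$ and have a Zariski log structure. We do not require them to be connected. We write $U_X \subset X$ for the complement of the boundary. A morphism of toroidal embeddings $Z \to B$, or equivalently of the log schemes, is a morphism of schemes taking $U_Z$ into $U_B$. Our references for these notions are \cite{KKMS}, \cite{K}, \cite{Ktor} and \cite{Og}.

A point $x \in X$ has a cone $\sigma_x = \Hom(\overline M_{X,x}, \RR_{\ge 0})$, with integral points $\Hom(\overline M_{X,x}, \NN)$. It depends only on the stratum of $x$, and these cones form the complex $C(X)$. The \emph{star} of $x$ is the open union of the strata whose closures contain $x$. These strata correspond to the faces of $\sigma_x$. A morphism $g \colon Z \to B$ induces a map of complexes, and $\sigma_z \to \sigma_{g(z)}$ takes interior points to interior points. The morphism is strict if and only if all these maps are bijective on integral points. A strict log smooth morphism is smooth.

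We write $X \times_S T$ for the ordinary fiber product, and $X_T = (X \times_S T)_{\tor}$ for the f.s. fiber product. The map $X_T \to X \times_S T$ is finite. It is an isomorphism wherever one of the maps to $S$ is strict, and in particular over $U_T$. If $X \to S$ is log smooth, then so is $X_T \to T$. Hence $X_T$ is a toroidal embedding, and it is the normalization of the closure of $X \times_S U_T$. This closure, which may be reducible, is what is meant by the main component.

If $y \in X_T$ lies over $x$, $t$ and $s$, then, as cones with integral points,
\begin{equation}\label{eq:cone}
\sigma_y = \sigma_x \times_{\sigma_s} \sigma_t .
\end{equation}
Indeed, choose charts $P \leftarrow Q \to P'$, localized so that only the units of these monoids become invertible at $x$, $s$ and $t$. The chart $(P \oplus_Q P')^{\mathrm{sat}}$ has the same property at $y$, because each of its elements has a multiple in $P + P'$. Dualizing gives \eqref{eq:cone}.

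\subsection{Weak Semistability}

The following is the definition of \cite{Mo}, stated one point at a time.

\begin{defn}
A log smooth morphism $g \colon Z \to B$ of toroidal embeddings is \emph{weakly semistable} if $\sigma_z \to \sigma_{g(z)}$ is surjective on integral points for every $z \in Z$.
\end{defn}

This condition is \'etale local, and by \eqref{eq:cone} it is stable under f.s. base change.

Let $p \colon \sigma \to \kappa$ be the map of cones dual to a homomorphism $Q \to P$ of sharp f.s. monoids. A \emph{section} of $p$ is a linear map $j \colon \kappa \to \sigma$ which preserves integral points and satisfies $pj = \mathrm{id}$. The fibers of $p$ are polyhedra containing no line. If $u$ is a vertex of a fiber, then $p$ is injective on the face of $\sigma$ having $u$ in its interior, since otherwise $u$ would be the midpoint of a segment in the fiber. The next lemma shows that weak semistability can be read from the vertices of a single fiber.

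\begin{lemma}\label{lem:local}
Let $w$ be an interior point of $\kappa$. Suppose that $p^{-1}(w)$ is non-empty, and that each of its vertices is $j(w)$ for some section $j$. Then:
\begin{enumerate}
\item[(a)] Each face of $\sigma$ maps onto a face of $\kappa$, surjectively on integral points.
\item[(b)] For any homomorphism from $Q$ to an integral monoid $Q'$, the pushout $P \oplus_Q Q'$ is integral. It is saturated if $Q'$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Since sections exist, we may regard $Q$ as a submonoid of $P$, and each section $j$ gives a retraction $j^* \colon P \to Q$. Let $m \in P$. Being non-negative, $m$ attains its minimum on $p^{-1}(w)$ at a vertex $j(w)$. For $u \in \sigma$ and small $\epsilon > 0$ we have $w - \epsilon p(u) \in \kappa$, so $\epsilon u + j(w - \epsilon p(u))$ lies in $p^{-1}(w)$. Evaluating $m$ at this point gives $m(u) \ge m(jp(u))$. Thus
\begin{equation}\label{eq:min}
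\text{for every } m \in P \text{ there is a section } j \text{ with } m - j^*m \in P.
\end{equation}

(a) A face of $\sigma$ has the form $\{m = 0\}$ with $m \in P$. Take $j$ as in \eqref{eq:min}. Then $p$ maps this face into the face $\{j^*m = 0\}$ of $\kappa$, and $j$ restricts to a section of this map.

(b) Let $E \subset P$ be the set of elements killed by some $j^*$. By \eqref{eq:min}, $P = E + Q$. Suppose that $e' = e + q$ with $e, e' \in E$ and $q \in Q^\gp$. A retraction killing $e$ shows that $q \in Q$. By symmetry $-q \in Q$, so $q = 0$. Hence $E$ injects into $P^\gp/Q^\gp$, and $P = \coprod_{e \in E} (e + Q)$. The pushout is therefore the submonoid $\coprod_{e \in E} (e + Q')$ of the group $P^\gp \oplus_{Q^\gp} (Q')^\gp$, and it is integral.

Now let $Q'$ be saturated. Let $h = m + q'$, with $m \in P^\gp$ and $q' \in (Q')^\gp$, and suppose that $nh$ lies in the pushout for some $n > 0$. Then $nm \in P + Q^\gp$, so $n(m+q) \in P$ for some $q \in Q$, and so $m + q \in P$. We can therefore write $h = e + q''$ with $e \in E$ and $q'' \in (Q')^\gp$. Since $ne \in E$, we must have $nq'' \in Q'$, and hence $q'' \in Q'$.
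\end{proof}

\begin{corollary}\label{cor:flat}
A weakly semistable morphism $g \colon Z \to B$ is flat with reduced fibers, and $Z_T = Z \times_B T$ for every morphism of toroidal embeddings $T \to B$.
\end{corollary}

\begin{proof}
Consider a vertex of the fiber of $\sigma_z \to \sigma_{g(z)}$ over an interior point. The face having it in its interior maps injectively to $\sigma_{g(z)}$, and surjectively on integral points by hypothesis. So the vertex lies on a section, and Lemma \ref{lem:local}(b) applies at every $z$. This says that $g$ is integral and saturated in the sense of Kato and Tsuji. For such a morphism, f.s. base change agrees with ordinary base change \cite[\S4]{K}, \cite[\S\S I.3, II.2]{Ts}. If it is also log smooth, it is flat \cite[Corollary 4.5]{K} and has reduced fibers \cite[Theorem II.4.2]{Ts}.
\end{proof}

\section{Globalizing}

From now on $X \to S$ is as in Theorem \ref{thm:main}, and $T \to S$ denotes an arbitrary morphism of toroidal embeddings.

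\subsection{Fiber Powers}

Call a toroidal embedding $A$ over $S$ \emph{thin} if each of its cones maps injectively to $C(S)$. By \eqref{eq:cone}, thin log smooth morphisms are stable under f.s. base change and f.s. products. If $A$ is thin, then $U_A$ is the whole preimage of $U_S$. Consequently, \emph{every morphism of $S$-schemes $T \to A$ is a morphism of toroidal embeddings}.

\begin{defn}
Let $A_1, \dots, A_r \subset X$ be the stars which are thin over $S$. For $I \subset \{1, \dots, r\}$, let $A_I$ be the f.s. fiber product over $S$ of the $A_i$ with $i \in I$, where $A_\emptyset = S$. Let $V_I \subset A_I$ be the largest open subset over which $X_{A_I} \to A_I$ is weakly semistable, and put
\[
V = \coprod_I V_I .
\]
\end{defn}

Thus $V$ is thin and log smooth over $S$, and $X_V \to V$ is weakly semistable. The whole problem is to show that $V$ is large enough.

\begin{example}
Let $S$ be a curve with one boundary point $s$. Each component of the fiber $X_s$ gives a thin star $A_i$; let $n_i$ be the multiplicity of the component. If $I$ consists of all these indices, then by \eqref{eq:cone} the components of the fiber of $A_I$ over $s$ have multiplicity $\operatorname{lcm}(n_i)$. This is exactly the ramification needed to make the fibers of $X$ reduced.
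\end{example}

For a closed point $t \in T$, let $I(t)$ be the set of those $i$ for which the image in $X$ of the fiber $(X_T)_t$ meets $A_i$.

\begin{proposition}\label{prop:key}
If $I \supset I(t)$, then every $S$-morphism $T \to A_I$ sends $t$ into $V_I$.
\end{proposition}

\begin{proof}
Choose a smooth connected curve mapping to $T$, with one point going to $t$ and all others to $U_T$, and take that point as its boundary. Replacing $T$ by this curve can only shrink $I(t)$. So we may assume that $T$ is a curve with boundary $\{t\}$.

Put $B = A_I$ and $Z = X_B$, so that $Z_T = X_T$. Let $b \in B$ and $s \in S$ be the images of $t$. Let $Z^{\mathrm{ss}} \subset Z$ be the largest open subset which is weakly semistable over $B$. Let $W \subset Z_b$ be the image of $(X_T)_t$, which is closed by properness.

\emph{Step 1: $W = Z_b \cap Z^{\mathrm{ss}}$.} By Corollary \ref{cor:flat}, the base change of $Z^{\mathrm{ss}}$ to $T$ is the ordinary one. This gives $Z_b \cap Z^{\mathrm{ss}} \subset W$.

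Conversely, let $y \in (X_T)_t$ have images $z \in Z$ and $x \in X$. The image $w$ of $1 \in \sigma_t = \RR_{\ge 0}$ is an interior point of $\sigma_b$. By \eqref{eq:cone}, both squares in
\[
\xymatrix{\sigma_y \ar[r] \ar[d] & \sigma_z \ar[r] \ar[d] & \sigma_x \ar[d] \\ \sigma_t \ar[r] & \sigma_b \ar[r] & \sigma_s}
\]
are cartesian. So the three vertical maps have the same fiber over $1$ and its images. This fiber is non-empty, since interior points map to interior points. Let $u$ be one of its vertices, and let $\tau$ be the face of $\sigma_x$ having $u$ in its interior. Then $\tau \to \sigma_s$ is injective, so the star of the stratum of $\tau$ is one of the $A_i$.

In $\sigma_y$, the vertex $u$ spans an extremal ray. This ray maps onto $\sigma_t$, so its stratum in $X_T$ lies over $t$. That stratum also maps to the stratum of $\tau$. Therefore $i \in I(t) \subset I$, and we have a projection $B \to A_i$. It induces a map $\sigma_b \to \tau$ over $\sigma_s$, whose graph is a section of $\sigma_z \to \sigma_b$. This section takes $w$ to $u$, because $\tau \to \sigma_s$ is injective. As $u$ was arbitrary, Lemma \ref{lem:local}(a) shows that the star of $z$ lies in $Z^{\mathrm{ss}}$.

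\emph{Step 2: $W = Z_b$.} By Step 1, $Z_b \setminus W$ is open and closed in $Z_b$. Take the Stein factorization of $Z \to B$, and separate the points of its finite part over $b$ by an \'etale base change \cite[III.4.3.1, IV.18.12.1]{EGA}. After replacing $B$ and $T$ by connected \'etale neighborhoods of $b$ and $t$, we get an open and closed $Z' \subset Z$ with $Z'_b = Z_b \setminus W$.

Suppose that $Z'$ is non-empty. The map $Z' \to B$ is proper, it is smooth on $U_{Z'}$, and $B$ is irreducible, so it is surjective. Hence the image of the proper map $Z'_T \to T$ contains $U_T$, and therefore contains $t$. A point of $Z'_T$ over $t$ maps to $Z'_b \cap W$, which is empty. This contradiction proves that $W = Z_b$.

Thus $Z_b \subset Z^{\mathrm{ss}}$. By properness, $Z^{\mathrm{ss}}$ contains the preimage of a neighborhood of $b$, so $b \in V_I$.
\end{proof}

\begin{corollary}\label{cor:lift}
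Let $Y \to X_T$ be a surjective morphism of schemes such that $Y \to T$ is flat with reduced fibers. Then $T \to S$ lifts to $V$ \'etale locally on $T$.
\end{corollary}

\begin{proof}
Let $t \in T$ be a closed point and $i \in I(t)$. The preimage of $A_i$ in $Y_t$ is open, non-empty and reduced. So it contains a closed point at which $Y_t$, and hence $Y \to T$, is smooth. An \'etale local section through this point gives an $S$-morphism to $A_i$ from an \'etale neighborhood of $t$. Together these define an $S$-morphism to $A_{I(t)}$, which sends $t$ into the open subset $V_{I(t)}$ by Proposition \ref{prop:key}.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $X_T \to T$ is weakly semistable, then $V_T \to T$ is strict and smooth.
\end{lemma}

\begin{proof}
The open subset $(A_i)_T \subset X_T$ is both thin and weakly semistable over $T$. Its maps of cones are therefore bijective on integral points, so it is strict and smooth over $T$. The same then holds for the products $(A_I)_T$ and their open subsets.
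\end{proof}

\subsection{The Main Construction}

By a \emph{toroidal stack} we mean an algebraic stack with a log structure which has a strict smooth cover by a toroidal embedding. Weak semistability of a representable morphism is tested on such a cover of the target. A stack of finite type with finite inertia is \emph{tame} if its geometric stabilizers are linearly reductive \cite[Theorem 3.2]{AOV}.

Put $R = V_V = (V \times_S V)_{\tor}$. Then $R \rightrightarrows V$ is a groupoid in f.s. log schemes. By Lemma \ref{lem:smooth} with $T = V$, both projections are strict and smooth. So the underlying schemes form a smooth groupoid, and the same is true of its f.s. base change $X_R \rightrightarrows X_V$. We define
\[
\cS = [V/R], \qquad \cX = [X_V/X_R].
\]
These are algebraic stacks of finite type, and they fit into a commutative square over $X \to S$. The log structures descend because the projections are strict, so both stacks are toroidal.

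\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Representability.} By strictness, $X_R$ is the ordinary pullback of $X_V$ along either projection $R \to V$. Hence $\cX \times_{\cS} V = X_V$, and $\cX \to \cS$ is representable, proper and weakly semistable.

\emph{Tameness.} The diagonal of $\cS \to S$ is finite because $R \to V \times_S V$ is, so $\cS$ has finite inertia. Since the projections are strict, the universal property of $R$ identifies the arrows between two scheme-valued points $a, a'$ of $V$ over the same point of $S$ with the isomorphisms $a^*M_V \cong a'^*M_V$ compatible with the maps from $M_S$. Let $v$ be a geometric point of $V$ over $s$. As $V$ is thin, the group
\[
G = \operatorname{coker}\bigl(\overline M_{S,s}^{\gp} \to \overline M_{V,v}^{\gp}\bigr)
\]
is finite. An automorphism of the log structure at $v$ which fixes the image of $M_S$ therefore acts trivially on the lattice $\overline M_{V,v}^{\gp}$, and so is multiplication by a character of $G$. This holds over any test scheme. The stabilizer of $v$ thus embeds in $\Hom(G, \mathbb G_m)$, so it is diagonalizable and $\cS$ is tame. The stack $\cX$ is representable and separated over $\cS$, so it is tame too.

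\emph{The map $T \to \cS$.} Let $Y \to T$ be as in the theorem. By Corollaries \ref{cor:flat} and \ref{cor:lift}, $T \to S$ lifts to $V$ \'etale locally. Since $V$ and $R$ are thin, any two local lifts come from exactly one map to $R$. In other words, their composites with $V \to \cS$ are uniquely isomorphic. The local lifts therefore glue to an $S$-morphism $T \to \cS$. Every $S$-morphism $T \to \cS$ lifts to $V$ \'etale locally, so this one is unique up to a unique isomorphism.

\emph{The map $Y \to \cX$.} Note first that a scheme which is flat over $T$ has at most one map to $X_T$ lifting a given $T$-morphism to $X \times_S T$. Indeed, $X_T \to X \times_S T$ is separated and is an isomorphism over $U_T$, and the preimage of $U_T$ in such a scheme is schematically dense.

\'Etale locally on $T$, Corollary \ref{cor:flat} gives
\[
\cX \times_{\cS} T = X_V \times_V T = X_T ,
\]
and this is weakly semistable over $T$, being a base change of $X_V \to V$. These identifications commute with the maps to $X \times_S T$, so they glue by the remark just made. A map $Y \to \cX$ compatible with $Y \to X$ and $T \to \cS$ is therefore the same as a map $Y \to X_T$ over $X \times_S T$. The given modification is such a map, and by the same remark it is the only one.
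\end{proof}

\subsection{Toroidal Stacks and Subdivisions}\label{subsec:stacks}

The toroidal stacks of \cite{Mo} are of a special form: they are root stacks of toroidal modifications. We check that ours have this form as well.

A \emph{stacky subdivision} $\Gamma$ of $C(S)$ is a subdivision with a finite index sublattice for each cone, compatible with faces. The constructions of \cite{KKMS}, \cite[\S9]{Ktor} and \cite[\S4]{BV} attach to it a proper birational morphism of toroidal stacks $S_\Gamma \to S$. The strata of $S_\Gamma$ are irreducible and correspond to the cones of $\Gamma$. An f.s. log scheme over $S$ lifts to $S_\Gamma$ if and only if each of its cones maps into a cone of $\Gamma$, preserving integral points, and the lift is then unique.

\begin{proposition}
The images in $C(S)$ of the cones of $V$, with their lattices, form a stacky subdivision $\Gamma$, and $\cS = S_\Gamma$. Consequently $\cX = (X \times_S \cS)_{\tor}$ is given by the pullback of $\Gamma$ to $C(X)$, and both $\cS \to S$ and $\cX \to X$ are proper and birational.
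\end{proposition}

\begin{proof}
We may replace $S$ by a star, so that $C(S)$ is a single cone. Following \cite{AK}, cut it by rational hyperplanes until the image of every cone of $X$ is a union of cones. Then multiply the lattice by an integer $n$ such that, for each cone $\sigma$ of $X$, the new integral points in the image of $\sigma$ lift to integral points of $\sigma$. Such an $n$ exists because the monoids involved are finitely generated. Call the result $\Lambda$, and put $T = S_\Lambda$. By \eqref{eq:cone}, $X_T \to T$ is weakly semistable. Applying Lemma \ref{lem:smooth} and Corollary \ref{cor:lift} to an atlas of $T$, we see that $V_T \to T$ is strict, smooth and surjective. In particular, each cone of $\Lambda$ lies in a cone of $\Gamma$, compatibly with the lattices, and so $\Gamma$ covers $C(S)$.

The stack $V_T$ is given by the pullback of $\Lambda$ to $C(V)$. Suppose that the interiors of $\sigma_v$ and $\sigma_{v'}$ have a common point in $C(S)$, and let $\lambda \in \Lambda$ have this point in its interior. The cones $\sigma_v \cap \lambda$ and $\sigma_{v'} \cap \lambda$ give two strata of $V_T$ over the stratum of $\lambda$. Their images in that stratum are open, since $V_T \to T$ is strict and smooth, and so they meet. Hence $V_T \times_T V_T = R_T$, and with it $R$, has a point over the strata of $v$ and $v'$. As the projections of $R$ are strict, $\sigma_v$ and $\sigma_{v'}$ have the same image and the same lattice. The collection $\Gamma$ is finite and closed under taking faces, so it is a stacky subdivision.

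The lift $V \to S_\Gamma$ is strict by construction. Since $S_\Gamma \to S$ is a monomorphism on f.s. log schemes, this lift is log smooth, hence smooth, and $V \times_{S_\Gamma} V = R$. It is surjective, because $V_T \to T$ and the proper birational map $T \to S_\Gamma$ are. Therefore $S_\Gamma = [V/R]$.
\end{proof}

\subsection{Generalizations}

We never used the surjectivity of $X \to S$. Of $Y$, we used only the hypotheses of Corollary \ref{cor:lift}. So the universal property holds for any scheme $Y$ which surjects onto $X_T$ and is flat with reduced fibers over $T$. It need not be toroidal, nor birational to $X_T$. In particular, Theorem \ref{thm:main} holds whether weak semistability is defined by cones, as here, or as flatness with reduced fibers.

\end{document}
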